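\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title{On smooth hypersurfaces with the most automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang--Yu--Zhu and Esser--Li that, apart from six explicit cases, the Fermat hypersurface is the only smooth complex hypersurface of its dimension and degree with the largest finite automorphism group. All computations can be checked by hand.
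\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The goal of this paper is a short proof of the classification of the smooth complex hypersurfaces that have the most automorphisms. Let $n\ge1$ and $d\ge3$ be integers with $(n,d)\ne(1,3),(2,4)$, and let $X_F\subset\P^{n+1}$ be a smooth hypersurface with equation $F$ of degree $d$. Then $\Aut(X_F)$ is a finite group of projective transformations (\cite{MM63}, \cite{Cha78}). If $\Aut(F)$ is the stabilizer of $F$ in $\GL(n+2,\C)$ and $\mu_d$ is the group of $d$-th roots of unity, we therefore have an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow\mu_d\longrightarrow\Aut(F)\longrightarrow\Aut(X_F)\longrightarrow1.
\end{equation}
For instance, the Fermat form $x_1^d+\cdots+x_{n+2}^d$ is fixed by $\mu_d^{n+2}\rtimes S_{n+2}$.

Bounds for $|\Aut(F)|$ in terms of $n$ and $d$ are found in Orlik--Solomon \cite{OS78} and Howard--Sommese \cite{HS81}. For a long time the exact maximum was known only in special cases, such as plane curves (see \cite{Har19}), cubics of small dimension (see \cite{WY20}, \cite{LZ22}) and quintic threefolds \cite{OY19}. The general case was settled by Yang--Yu--Zhu \cite{YYZ} and, independently, by Esser--Li \cite{EL25}. The answer involves the octahedral and icosahedral forms
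\[
f_6=x^5y+xy^5,\qquad f_{12}=x^{11}y+11x^6y^6-xy^{11},
\]
and the following forms of Klein, Wiman and Todd (the last in six variables):
\begin{align*}
F_{\rm K}&=x_1^3x_2+x_2^3x_3+x_3^3x_1,\\
F_{\rm W}&=10x_1^3x_2^3+9(x_1^5+x_2^5)x_3-45x_1^2x_2^2x_3^2-135x_1x_2x_3^4+27x_3^6,\\
F_{\rm T}&=\sum_i x_i^6+15\sum_{i\ne j}x_i^4x_j^2-30\sum_{i<j<k}x_i^2x_j^2x_k^2+240\sqrt{-3}\,x_1x_2x_3x_4x_5x_6.
\end{align*}
For a binary form $f$, put $f^{\oplus s}=f(x_1,x_2)+\cdots+f(x_{2s-1},x_{2s})$.

\begin{theorem}[{\cite[Theorem 1.1]{YYZ}, \cite{EL25}}]\label{thm:main}
Let $n\ge1$, $d\ge3$ and $(n,d)\ne(1,3),(2,4)$. Among the smooth hypersurfaces of degree $d$ in $\P^{n+1}$, let $X$ be one for which $|\Aut(X)|$ is largest. If $(n,d)$ is absent from the table below, then $X$ is projectively equivalent to the Fermat hypersurface and $|\Aut(X)|=d^{n+1}(n+2)!$. Otherwise $X$ is projectively equivalent to $X_F$, with $F$ and $\Aut(X)$ as listed.
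\begin{center}\normalfont\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{llll}
\hline
$(n,d)$&$\Aut(X)$&$|\Aut(X)|$&$F$\\
\hline
$(1,4)$&$\PSL(2,7)$&$168$&$F_{\rm K}$\\
$(1,6)$&$A_6$&$360$&$F_{\rm W}$\\
$(2,6)$&$C_6.(S_4^2\rtimes C_2)$&$6912$&$f_6^{\oplus2}$\\
$(2,12)$&$C_{12}.(A_5^2\rtimes C_2)$&$86400$&$f_{12}^{\oplus2}$\\
$(4,6)$&$\PSU(4,3).C_2$&$6531840$&$F_{\rm T}$\\
$(4,12)$&$C_{12}^2.(A_5^3\rtimes S_3)$&$186624000$&$f_{12}^{\oplus3}$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Our argument also gives the stronger statement \cite[Theorem 7.5]{YYZ}, which lists every smooth hypersurface with at least $d^{n+1}(n+2)!$ automorphisms (Theorem \ref{thm:strong}).

Let us describe the proof. As in the earlier work, we split $\C^{n+2}$ into blocks that are permuted by $\Aut(F)$ and carry primitive groups, whose orders are bounded by a theorem of Collins \cite{Col08}. The earlier proofs use this to reduce to finitely many numerical types, and then have to eliminate those types. A main difficulty is that the restriction of $F$ to a block need not be smooth. Our observation is that it is enough for this restriction to be \emph{nonzero}. There are three steps.
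\begin{enumerate}
\item If $F$ has at least as many automorphisms as the Fermat form, then $F$ does not vanish identically on any block of dimension $\ge2$ (Proposition \ref{prop:nonzero}). This comes from one lemma on the gradient of $F$.
\item A primitive subgroup of $\PGL(a,\C)$ with a nonzero semi-invariant of degree $d$, however singular, has order less than $5\,d^{a-1}a!$, and at most $\frac52d^{a-1}a!$ if $a\ne4$ (Section \ref{sec:prim}). This is read off from the degrees of eight reflection groups. The same argument settles the case of a single block.
\item An inequality for the two largest blocks now leaves only one block, or only lines, or two or three planes (Section \ref{sec:proof}).
\end{enumerate}
Reducible and imprimitive groups are thus handled together, and no list of numerical types is needed. In contrast with \cite{YYZ}, we use no liftability theorem, no machine computation, and none of the earlier classifications of automorphism groups of plane curves, quartic surfaces or cubics.

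Several ingredients are borrowed. The block decomposition is the one used by Collins \cite{Col07}. The count in Section \ref{sec:blocks} is a form of the canonical bound and the Fermat-test ratio of \cite[Sections 3 and 4]{YYZ}, where the constant $106$ also occurs; compare \cite{EL25}. The use of B\'ezout's theorem follows Szab\'o \cite{Sza96} and \cite[Theorem 3.5]{YYZ}. The idea that a term of $F$ which is linear in one block lowers $|\Aut(F)|$ is from \cite[Section 5]{YYZ}, and Lemma \ref{lem:gradient} is the only version of it that we need. All of this is proved here. Besides \eqref{eq:exact} and classical invariant theory, we quote Collins' bound (Theorem \ref{thm:collins}) and the lists of primitive groups of small degree (Theorem \ref{thm:lists}). Both concern finite groups alone, and both are also inputs to \cite{YYZ}.

Through Collins' bound, the present proof and its predecessors depend on the classification of finite simple groups. This suggests a question.

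\begin{question}
Can Theorem \ref{thm:main} be proved without the classification of finite simple groups, for instance by showing directly that an extremal group $\Aut(F)$ contains a complex reflection?
\end{question}

\section{Notation and conventions}\label{sec:notation}

\noindent(2.1)\, Put $r=n+2$ and $V=\C^r$. A \emph{form} is a homogeneous polynomial, and two forms are \emph{equivalent} if they differ by a linear change of coordinates. We write $\partial_vF(w)$ for the derivative of $F$ at $w$ in the direction $v$. The form $F$ is \emph{smooth} if for every $w\ne0$ some $\partial_vF(w)$ is nonzero. For $g\in\Aut(F)$ the chain rule gives $\partial_{gv}F(gw)=\partial_vF(w)$. For a smooth form $F$ of degree $d$ on $V$, we set
\[
R(F)=\frac{|\Aut(F)|}{d^r\,r!}=\frac{|\Aut(X_F)|}{d^{n+1}(n+2)!}.
\]

\medskip
\noindent(2.2)\, Let $W$ be a nonzero vector space and $\pi:\GL(W)\to\PGL(W)$ the projection. A finite group $K\subset\GL(W)$ is \emph{primitive} if $W$ is not a direct sum of two or more nonzero subspaces permuted by $K$. We then also call $\pi(K)$ primitive. The isotypic components of a normal subgroup of $K$ are permuted by $K$. Hence, if $K$ is primitive, $W$ is a sum of \emph{isomorphic} irreducible modules for each normal subgroup (Clifford).

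\medskip
\noindent(2.3)\, A \emph{semi-invariant} of $H\subset\PGL(W)$ is a \emph{nonzero} form on $W$ that is multiplied by a scalar under each element of $\pi^{-1}(H)$. The commutator subgroup of a group $K$ is written $K'$. An extension of $H$ by $K$, with $K$ normal, is written $K.H$. The symbols $C_k$, $S_k$, $A_k$ denote cyclic, symmetric and alternating groups.

\section{Primitive constituents and a first bound}\label{sec:blocks}

In this section we express $R(F)$ as a product over blocks, and estimate the product by means of the following theorem.

\begin{theorem}[{Collins \cite[Theorem A]{Col08}}]\label{thm:collins}
A finite primitive subgroup of $\PGL(a,\C)$ has order at most $J(a)$, where $J(a)=(a+1)!$ except for the following values.
\begin{center}\normalfont\footnotesize
\renewcommand\arraystretch{1.2}
\begin{tabular}{ccccccccccc}
\hline
$a$&1&2&3&4&5&6&7&8&9&12\\
\hline
$J(a)$&1&60&360&25920&25920&6531840&1451520&348364800&4199040&448345497600\\
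\hline
\end{tabular}
\end{center}
\end{theorem}

Put $c(a)=J(a)/(3^{a-1}a!)$. Then
\[
c(1)=1,\quad c(2)=10,\quad c(3)=\tfrac{20}3,\quad c(4)=40,\quad c(5)=\tfrac83,\quad c(6)=\tfrac{112}3,\quad c(8)=\tfrac{320}{81},
\]
and $c(a)<1$ for all other $a$.

\begin{setup}\label{setup}
Let $F$ be a smooth form of degree $d$ on $V$, and let $G=\Aut(F)$. Choose a decomposition $V=W_1\oplus\cdots\oplus W_s$ into nonzero subspaces permuted by $G$, with $s$ as large as possible. We call the $W_i$ \emph{blocks}, and number them so that their dimensions satisfy $a_1\ge\cdots\ge a_s$. Blocks of dimension $1$ and $2$ are called \emph{lines} and \emph{planes}.

Let $G_i$ be the stabilizer of $W_i$, and let $H_i$ be its image in $\PGL(W_i)$. The action of $G_i$ on $W_i$ is primitive. Indeed, a decomposition of $W_i$ permuted by $G_i$ could be transported to the other blocks in the orbit of $W_i$, and this would increase $s$. Let $P=\bigcap_iG_i$, a normal subgroup of $G$, and let $N\subset P$ consist of the elements that are scalar on each block. Finally, put
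\[
\rho_i=\frac{|H_i|}{d^{a_i-1}a_i!},\qquad m_i=a_1+\cdots+a_i,\qquad k_i=\#\{j\le i\mid a_j=a_i\},\qquad b_i=\frac1{k_i}\binom{m_i}{a_i}.
\]
\end{setup}

Note that $\rho_i\le c(a_i)$ and $b_1=1$. Since $m_i\ge ia_i\ge k_ia_i$, we have
\begin{equation}\label{eq:b}
b_i\ge\binom{m_i-1}{a_i-1}\ge\binom{ia_i-1}{a_i-1}.
\end{equation}

\begin{lemma}\label{lem:bezout}
A linear subspace $L\subset{\rm End}(V)$ of dimension $e$ contains at most $d^e$ elements of $G$.
\end{lemma}

\begin{proof}
The condition $F\circ g=F$ is a system of equations of degree at most $d$ on $L$. Its invertible solutions form the finite set $G\cap L$. As invertibility is an open condition, these solutions are isolated. They remain isolated for $e$ general linear combinations of the equations, and B\'ezout's theorem applies.
\end{proof}

In particular $|N|\le d^s$. Moreover, $P/N$ embeds in $\prod_iH_i$, and $G/P$ embeds in the group of dimension-preserving permutations of the blocks, which has order $\prod_ik_i$. Since $\prod_i\binom{m_i}{a_i}=r!/\prod_ia_i!$, we have the identity
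\begin{equation}\label{eq:R}
R(F)=\frac{|N|}{d^s}\cdot\frac{[P:N]}{\prod_i|H_i|}\cdot\frac{[G:P]}{\prod_ik_i}\cdot\prod_{i=1}^s\frac{\rho_i}{b_i},
\end{equation}
in which each of the first three factors is at most $1$.

Let $m$ be the total dimension of the blocks that are not lines. The $j$-th line has $b_i=(m+j)/j$. Hence
\begin{equation}\label{eq:B}
\prod_{i=1}^s\frac{c(a_i)}{b_i}=\frac{B}{\binom rm},\qquad\text{where}\quad B=\prod_{a_i\ge2}\frac{c(a_i)}{b_i}.
\end{equation}

\begin{lemma}\label{lem:B}
Suppose that $a_1\ge2$. Then:
\begin{enumerate}
\item $B<106$, and $B<60$ unless $a_1=2$ and $m\ge6$;
\item $B<3\binom{m+2}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_1=2$, then $B=\prod_{i=1}^{m/2}\frac{10}{2i-1}$. This equals $10$, $\frac{100}3$, $\frac{200}3$ for $m=2,4,6$, and its largest value is $10^5/945<106$.

Let $a_1\ge3$. The first factor of $B$ is $c(a_1)\le40$, and it is the only one if $m\le4$. Consider a factor with $i\ge2$. If $a_i=2$, then $m_i\ge2k_i+3$, so $b_i\ge(2k_i+3)(k_i+1)/k_i\ge10$. By \eqref{eq:b}, we have $b_i\ge10$ if $a_i=3$, and $b_i\ge126$ if $a_i\ge5$. If $a_i=4$, then $b_i\ge35$ for $i=2$ and $b_i\ge165$ for $i\ge3$. So all these factors are at most $1$, except that the one with $i=2$ may be as large as $40/35$. Thus $B\le40^2/35<46$, which proves (1).

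For $m=2,3,4,5,6$ we have found $B\le10,\frac{20}3,40,46,\frac{200}3$, while $3\binom{m+2}2=18,30,45,63,84$. For $m\ge7$ we have $3\binom{m+2}2\ge108$. This proves (2).
\end{proof}

\section{Nonvanishing on blocks via the gradient}\label{sec:gradient}

We keep Set-up \ref{setup}. In this section we show that $G$ is small if $F$ vanishes on a block of dimension at least $2$, and we treat the case where all blocks are lines. Both results rest on the next lemma.

\begin{lemma}\label{lem:gradient}
Suppose that $F|_{W_i}=0$, and put
\[
T=\{\,j\mid \partial_vF(w)\ne0\text{ for some }w\in W_i,\ v\in W_j\,\}.
\]
\begin{enumerate}
\item The blocks indexed by $T$ are permuted by $G_i$. Moreover $i\notin T$ and $\sum_{j\in T}a_j\ge a_i$.
\item If $g\in P$ acts on $W_i$ as a scalar $\lambda$, then $g$ acts as $\lambda^{1-d}$ on $W_j$ for every $j\in T$.
\item $|N|\le d^{s-|T|+1}$ and $[P:N]\le\prod_{j\notin T}|H_j|$.
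\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from the chain rule, and $i\notin T$ because $F|_{W_i}=0$. In coordinates adapted to the blocks, at most $\sum_{j\in T}a_j$ partial derivatives of $F$ are nonzero on $W_i$. By smoothness their only common zero in $W_i$ is the origin, so there are at least $a_i$ of them.

(2) The subspace $U=\{v\in W_j\mid\partial_vF(w)=0\text{ for all }w\in W_i\}$ is a proper $P$-submodule of $W_j$. For $v\in W_j$ and $w\in W_i$ we have
\[
\partial_vF(w)=\partial_{gv}F(\lambda w)=\lambda^{d-1}\partial_{gv}F(w).
\]
Hence $gv-\lambda^{1-d}v\in U$, that is, $g$ acts as $\lambda^{1-d}$ on $W_j/U\ne0$. Since $P$ is normal in $G_j$, all irreducible $P$-summands of $W_j$ are isomorphic by (2.2). So $g$ acts as $\lambda^{1-d}$ on each of them.

(3) By (2), an element of $N$ acts by one and the same scalar on all $W_j$ with $j\in T$. Thus $N$ lies in a linear space of dimension $s-|T|+1$, and Lemma \ref{lem:bezout} applies. Since $i\notin T$, (2) also shows that the kernel of $P\to\prod_{j\notin T}H_j$ is $N$.
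\end{proof}

\begin{proposition}\label{prop:nonzero}
If $R(F)\ge1$ and $a_i\ge2$, then $F|_{W_i}\ne0$. Consequently $F|_{W_i}$ is a semi-invariant of $H_i$ of degree $d$.
\end{proposition}

\begin{proof}
Suppose that $F|_{W_i}=0$. Let $T$ be as in Lemma \ref{lem:gradient}, and let $t$ be the number of $j\in T$ with $a_j\ge2$.

If $t=0$, then $T$ indexes at least two lines. So $r\ge m+2$ and $|N|\le d^{s-1}$. By \eqref{eq:R}, \eqref{eq:B} and Lemma \ref{lem:B}(2), we get $R(F)\le B/\bigl(3\binom{m+2}2\bigr)<1$, a contradiction.

Let $t\ge1$. By Lemma \ref{lem:gradient}(3), the second factor in \eqref{eq:R} is at most $\prod_{j\in T}|H_j|^{-1}$. For $a_j\ge2$ we have $\rho_j/|H_j|\le c(a_j)/J(a_j)\le c(a_j)/60$. Therefore
\[
1\le R(F)\le\frac{[G:P]}{\prod_jk_j}\cdot\frac{B}{60^t\binom rm}.
\]
The first fraction is the reciprocal of an integer, and $B<120$. This forces
\[
t=1,\qquad r=m,\qquad[G:P]=\textstyle\prod_jk_j,\qquad B\ge60.
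\]
By Lemma \ref{lem:B}(1), all blocks are then planes, $s\ge3$, and $G/P=S_s$. So $G_i$ permutes the other blocks transitively, and Lemma \ref{lem:gradient}(1) gives $t=s-1\ge2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lines}
If $R(F)\ge1$ and all blocks are lines, then $R(F)=1$ and $F$ is equivalent to the Fermat form.
\end{proposition}

\begin{proof}
Here $\rho_i=b_i=1$ for all $i$. So \eqref{eq:R} gives $R(F)=1$, $|N|=d^r$ and $G/P=S_r$. If $F$ vanished on a block, Lemma \ref{lem:gradient} would give $|T|=r-1$ and $|N|\le d^2<d^r$. Hence, with the blocks as coordinate axes, every $x_i^d$ occurs in $F$. It follows that $N\subset\mu_d^r$, and so $N=\mu_d^r$. The only monomials of degree $d$ fixed by this group are the $x_i^d$.
\end{proof}

\section{Semi-invariants of primitive groups}\label{sec:prim}

In this section $H\subset\PGL(a,\C)$ is a finite primitive group. We bound the ratio
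\[
\rho=\frac{|H|}{d^{a-1}a!}
\]
when $H$ has a semi-invariant $f$ of degree $d\ge3$. The form $f$ is not assumed to be smooth. We begin with binary forms.

\begin{lemma}\label{lem:binary}
Let $a=2$, and let $f$ be a semi-invariant of $H$ of degree $d$. Then $\rho\le3/2$, unless $(H,f,\rho)$ is $(S_4,f_6,2)$ or $(A_5,f_{12},5/2)$ in suitable coordinates.
\end{lemma}

\begin{proof}
We use the classical description of the polyhedral groups (see \cite{MBD16}). The group $H$ is $A_4$, $S_4$ or $A_5$. Its point stabilizers on $\P^1$ have order at most $3$, with two exceptions. They have order $4$ at the six vertices of the octahedron for $S_4$, and order $5$ at the twelve vertices of the icosahedron for $A_5$. In suitable coordinates these two orbits are the zeros of $f_6$ and $f_{12}$.

The divisor of $f$ is a sum of orbits. If there are at least two summands, then $d\ge2|H|/5$ and $\rho\le5/4$. If there is one, with stabilizers of order $e$, then $d=|H|/e$ and $\rho=e/2$.
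\end{proof}

Since $S_4$ and $A_5$ are maximal finite subgroups of $\PGL(2,\C)$, we also have
\begin{equation}\label{eq:autf}
\Aut(f_6)=\mu_6.S_4,\qquad\Aut(f_{12})=\mu_{12}.A_5.
\end{equation}

For $a\ge3$ we need the complex reflection groups $\Gamma\subset\GL(a,\C)$ in Table \ref{tab:refl}, where $\Gamma_k$ is number $k$ in the list of Shephard--Todd. The following facts are standard (\cite[Table VII]{ST54}, \cite{LT09}). The invariants of $\Gamma$ form a polynomial ring with generators of the listed degrees. In each case $\Gamma$ permutes its reflecting hyperplanes, or \emph{mirrors}, transitively. For $\Gamma_{30}$, $\Gamma_{31}$ and $\Gamma_{34}$, the subgroup $\Gamma'$ is perfect of index $2$ and contains the centre of $\Gamma$. In the last column we have added the largest integer $d_\Gamma$ with $d_\Gamma^{a-1}a!\le|\pi(\Gamma)|$.

\begin{table}[ht]\small
\renewcommand\arraystretch{1.15}
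\begin{tabular}{ccrlcc}
\hline
$\Gamma$&$a$&$|\pi(\Gamma)|$&degrees&mirrors&$d_\Gamma$\\
\hline
$\Gamma_{24}$&3&168&4, 6, 14&21&5\\
$\Gamma_{25}$&3&216&6, 9, 12&12&6\\
$\Gamma_{27}$&3&360&6, 12, 30&45&7\\
$\Gamma_{30}$&4&7200&2, 12, 20, 30&60&6\\
$\Gamma_{31}$&4&11520&8, 12, 20, 24&60&7\\
$\Gamma_{32}$&4&25920&12, 18, 24, 30&40&10\\
$\Gamma_{33}$&5&25920&4, 6, 10, 12, 18&45&3\\
$\Gamma_{34}$&6&6531840&6, 12, 18, 24, 30, 42&126&6\\
\hline
\end{tabular}
\medskip
\caption{Eight reflection groups}\label{tab:refl}
\end{table}

The projective images of $\Gamma_{24}$, $\Gamma_{25}$, $\Gamma_{27}$, $\Gamma_{34}$ are $\PSL(2,7)$, the Hessian group $C_3^2\rtimes{\rm SL}(2,3)$, $A_6$ and $\PSU(4,3).C_2$. In suitable coordinates their invariants of lowest degree are $F_{\rm K}$, $F_{\rm M}$, $F_{\rm W}$ and $F_{\rm T}$ (\cite{Kle79}, \cite{Mas89}, \cite{Wim96}, \cite{Tod50}), where
\[
F_{\rm M}=x_1^6+x_2^6+x_3^6-10(x_1^3x_2^3+x_2^3x_3^3+x_3^3x_1^3).
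\]

By Theorem \ref{thm:collins}, the conditions $a\ge3$ and $|H|\ge3^{a-1}a!$ imply $a\in\{3,4,5,6,8\}$. The primitive groups of these degrees were listed by Blichfeldt \cite{Bli17} for $a=3,4$, by Brauer \cite[\S9]{Bra67} for $a=5$, by Lindsey \cite[\S3]{Lin71} for $a=6$ (reproduced in \cite[\S3]{CS}), and by Feit \cite{Fei76} and Huffman--Wales \cite{HW76} for $a=8$. We quote the following part of these lists.

\begin{theorem}\label{thm:lists}
Let $a\ge3$ and $|H|\ge3^{a-1}a!$. Up to conjugacy, one of the following holds.
\begin{enumerate}
\item[(i)] $a=3$ and $|H|\le72$.
\item[(ii)] The commutator subgroup of $\pi^{-1}(H)$ contains $-I$, and either $a=4$ and $|H|\le2520$, or $a=6$ and $|H|=604800$, or $a=8$.
\item[(iii)] $H=\pi(\Gamma)$ with $\Gamma$ in Table \ref{tab:refl}, or $H=\pi(\Gamma')$ with $\Gamma\in\{\Gamma_{30},\Gamma_{31},\Gamma_{34}\}$.
\end{enumerate}
\end{theorem}

For comparison with the sources, we name the groups in (ii). The first kind consists of $A_4\times A_5$, $S_4\times A_5$, $S_4^2\rtimes C_2$, the groups $C_2^4.A_5$ and $C_2^4.S_5$ (all for $a=4$), and $C_2^6.{\rm Sp}(6,2)$ (for $a=8$). Here $\pi^{-1}(H)$ contains an extraspecial $2$-group with centre $\{\pm I\}$. The second kind consists of $S_6$ and $A_7$ (for $a=4$), the Hall--Janko group $J_2$ (for $a=6$), and the images of $W(E_8)$ and $W(E_8)'$ (for $a=8$). Here $\pi^{-1}(H)$ contains one of the perfect groups $2.A_6$, $2.J_2$, $W(E_8)'$, with centre $\{\pm I\}$.

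\begin{proposition}\label{prop:prim}
Let $a\ge3$, let $f$ be a semi-invariant of $H$ of degree $d\ge3$, and suppose that $\rho\ge1$. Then one of the following holds.
\begin{enumerate}
\item In suitable coordinates, $(H,f,\rho)$ is one of
\[
(\pi(\Gamma_{24}),F_{\rm K},\tfrac74),\quad(\pi(\Gamma_{25}),F_{\rm M},1),\quad(\pi(\Gamma_{27}),F_{\rm W},\tfrac53),\quad(\pi(\Gamma_{34}),F_{\rm T},\tfrac76).
\]
\item $(a,d)=(3,3)$ and $\rho\le4/3$.
\item $a=4$, $\rho<5$, and either $d=4$ or $f$ is the cube of a quadratic form.
\end{enumerate}
\end{proposition}

\begin{proof}
We go through Theorem \ref{thm:lists}. In case (i) we have $6d^2\le72$, which gives (2). In case (ii) the form $f$ is fixed by commutators, hence by $-I$, so $d$ is even. As $4^5\cdot6!>604800$, $4^7\cdot8!>J(8)$ and $6^3\cdot4!>2520$, we get $a=d=4$ and $\rho<2$.

In case (iii) we have $d\le d_\Gamma\le10$. We claim that $f$ is $\Gamma$-invariant; the argument is the usual one for reflection groups (cf.\ \cite{Sta77}). If a semi-invariant of $\pi(\Gamma)$ is not $\Gamma$-invariant, some reflection multiplies it by a scalar other than $1$. It then vanishes on the mirror of that reflection, hence on all mirrors, and so has degree at least $12$. This proves the claim for $H=\pi(\Gamma)$. If $H=\pi(\Gamma')$, then $f$ is fixed by the perfect group $\Gamma'$. It is therefore a sum of eigenvectors of $\Gamma/\Gamma'\cong C_2$. These are semi-invariants of $\pi(\Gamma)$ of degree $d$, and the claim follows again.

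Now compare $d_\Gamma$ with the degrees in Table \ref{tab:refl}. The groups $\Gamma_{31}$, $\Gamma_{32}$, $\Gamma_{33}$ have no invariant of positive degree at most $d_\Gamma$. For $\Gamma_{30}$, the form $f$ is the square or the cube of a quadratic form, and $\rho\le7200/(4^3\cdot4!)<5$. For the other four groups, $f$ is the invariant of lowest degree, up to a scalar. Finally, $H=\pi(\Gamma_{34}')$ would give $\rho=7/12$, so we are in case (1).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to Set-up \ref{setup}. In \S\ref{ss:several} we combine Sections \ref{sec:gradient} and \ref{sec:prim} to treat the case of several blocks. In \S\ref{ss:strong} we collect the results and deduce Theorem \ref{thm:main}.

\subsection{Several blocks}\label{ss:several}

\begin{theorem}\label{thm:several}
Suppose that $R(F)\ge1$, $s\ge2$ and $a_1\ge2$. Then $(d,s)$ is $(6,2)$, $(12,2)$ or $(12,3)$. In suitable coordinates, $F=f_d^{\oplus s}$ and $G=\Aut(f_d)^s\rtimes S_s$.
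\end{theorem}

\begin{proof}
\emph{Step 1: there are two or three blocks, all planes.} By Proposition \ref{prop:nonzero}, Lemma \ref{lem:binary} and Proposition \ref{prop:prim},
\[
\rho_i=1\ \text{ if }a_i=1,\qquad\rho_i<5\ \text{ if }a_i=4,\qquad\rho_i\le5/2\ \text{ otherwise}.
\]
For $i\ge2$, \eqref{eq:b} gives $b_i\ge1,3,10$ according as $a_i=1$, $a_i=2$, $a_i\ge3$. So $\rho_i/b_i\le1$ for $i\ge2$, and \eqref{eq:R} yields
\[
\rho_1\rho_2\ge b_2.
\]
This excludes $a_2=1$, for then $b_2=a_1+1>\rho_1$. Given $a_2\ge2$, it also excludes $a_1\ge3$:
\begin{itemize}
\item if $a_1=3$, then $b_2=10$ and $\rho_1\rho_2\le25/4$;
\item if $a_1=a_2=4$, then $b_2=35$ and $\rho_1\rho_2<25$;
\item in the other cases with $a_1\ge4$, we have $b_2\ge15$ and $\rho_1\rho_2<25/2$.
\end{itemize}
Hence $a_1=a_2=2$ and $\rho_1\rho_2/b_2\le25/12$. A first line would contribute a factor $1/(m+1)\le1/5$ to \eqref{eq:R}, and a fourth plane a factor at most $5/14$. Either would give $R(F)<1$.

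\emph{Step 2: the restrictions of $F$.} By Lemma \ref{lem:binary}, each $\rho_i$ is $5/2$, $2$, or at most $3/2$. If $s=3$, then \eqref{eq:R} gives $\rho_1\rho_2\rho_3\ge15$. If $s=2$ and $G=P$, it gives $\rho_1\rho_2\ge6$. In both cases all $\rho_i$ equal $5/2$. If $s=2$ and $G$ exchanges the planes, then $\rho_1=\rho_2\ge\sqrt3>3/2$. By the same lemma, $(d,s)$ is as stated, and we can choose coordinates in each plane so that $F|_{W_i}=f_d$.

\emph{Step 3: there are no mixed terms.} The group $G$ permutes the planes and respects the restrictions of $F$ to them. So $G$ lies in $\Omega=\Aut(f_d)^s\rtimes S_s$. By \eqref{eq:autf}, the ratio $|\Omega|/(d^rr!)$ is $4/3$, $25/12$, $25/24$ for $(d,s)=(6,2),(12,2),(12,3)$. Thus either $G=\Omega$, or $(d,s)=(12,2)$ and $[\Omega:G]=2$.

In the first case $G$ contains $\mu_d^s$, which fixes no monomial of degree $d$ involving two planes. In the second case $G$ contains $\Omega'$, and hence $\Aut(f_{12})'\times1$. This group acts trivially on $W_2$ and induces $A_5$ on $\P(W_1)$. Expand $F$ in the coordinates of $W_2$. Every nonzero coefficient is a semi-invariant of $A_5$. Its degree is $0$ or $12$, because the orbits of $A_5$ on $\P^1$ have at least $12$ points.

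In both cases $F=f_d^{\oplus s}$. This form is fixed by $\Omega$, so $G=\Omega$.
\end{proof}

\subsection{A stronger statement}\label{ss:strong}

\begin{theorem}\label{thm:strong}
Let $n\ge1$, $d\ge3$ and $(n,d)\ne(1,3),(2,4)$. Let $X_F\subset\P^{n+1}$ be a smooth hypersurface of degree $d$ with $|\Aut(X_F)|\ge d^{n+1}(n+2)!$. If equality holds, then $F$ is equivalent to the Fermat form or to $F_{\rm M}$. Otherwise $F$, up to equivalence, and $\Aut(X_F)$ are given by a row of the table in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
The hypothesis says that $R(F)\ge1$. If $a_1=1$, apply Proposition \ref{prop:lines}. If $a_1\ge2$ and $s\ge2$, then Theorem \ref{thm:several}, \eqref{eq:autf} and \eqref{eq:exact} give the rows $(2,6)$, $(2,12)$ and $(4,12)$, with $R(F)>1$. If $s=1$, then $\Aut(X_F)=H_1$ is primitive and $R(F)=\rho_1$, so Proposition \ref{prop:prim} applies to $f=F$. Since $F$ is smooth and $(r,d)\ne(3,3),(4,4)$, only its case (1) can occur. This gives $F_{\rm M}$, with $R(F)=1$, and the other three rows, with $R(F)>1$.
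\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Fermat form has $R\ge1$, so Theorem \ref{thm:strong} applies to $X$. This settles the pairs $(n,d)$ outside the table, since $F_{\rm M}$ belongs to the pair $(1,6)$.

Each form in the table admits the listed group, whose order exceeds $d^{n+1}(n+2)!$. By Theorem \ref{thm:strong}, it remains only to see that these six forms are smooth. For the Klein quartic and the Wiman sextic this is classical (\cite{Kle79}, \cite{Wim96}). The forms $f_d^{\oplus s}$ are smooth because $f_6$ and $f_{12}$ have simple zeros. Finally,
\[
F_{\rm T}\equiv x_1^6+\cdots+x_6^6\pmod5
\]
over $\mathbb Z[\sqrt{-3}]$, and the Fermat sextic is smooth in characteristic $5$. So the resultant of the partial derivatives of $F_{\rm T}$ is nonzero modulo $5$, hence nonzero, and $F_{\rm T}$ is smooth.
\end{proof}

\end{document}
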